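\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\ii}{\textup{i}}
\newcommand{\id}{\textup{id}}
\newcommand{\re}{\textup{Re\,}}

\begin{document}

\title[Cycles of Siegel disks of any period]{Quadratic rational maps with a cycle of Siegel disks of any period}
\author{Claude}
\date{Autonomous unpublished manuscript}

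\begin{abstract}
Fix a period $p\geq 2$ and a rotation number of bounded type. Among the quadratic rational maps with a $p$-cycle of Siegel disks, we prove that those having both critical points on the boundaries of these disks form finitely many disjoint quasicircles. For $p\geq 3$ there is exactly one quasicircle for each bitransitive hyperbolic component of period $p$, and along each of them the conformal angle between the critical points winds three times around the circle. For $p=2$ we show that the Jordan curve found by Fu, Yang and Zhang is a quasicircle, and we answer their question on the marking of the critical points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hyperbolic component of quadratic rational maps is called \emph{bitransitive of period $p\geq 2$} if both critical points lie in the immediate basin of one attracting cycle of period $p$. Such a component has a unique \emph{center}, a map whose critical points both belong to the cycle (\cite{Ree90}, \cite{Mil93}). When the critical points are marked, there is a finite number $N_p$ of these centers, which was computed by Kiwi and Rees \cite{KR13}. For instance, $N_3=2$ and $N_4=6$. This paper describes what corresponds to these components when the multiplier is $e^{2\pi\ii\theta}$ and $\theta$ is an irrational number of \emph{bounded type}, that is, with bounded partial quotients.

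In the dynamical plane, Zhang \cite{Zha11} proved that bounded type Siegel disks of rational maps are quasidisks, and that each cycle of them has a critical point on its boundary. In a family with two critical points one is thus led to the locus where both are on the boundary.

In the parameter plane, this locus has been determined for periods one and two. It is a Jordan curve for cubic polynomials (Zakeri \cite{Zak99}) and for quadratic rational maps (Zhang \cite{Zha08}) with a fixed Siegel disk. Fu, Yang and Zhang \cite{FYZ22} obtained a Jordan curve for quadratic rational maps with a $2$-cycle of Siegel disks, and Fu, Hu and Muzician \cite{FHM24} treated cubic polynomials with such a cycle. Recently Fu and Su \cite{FS26} proved that Zakeri's curve is a quasicircle. We know of no earlier description of the locus for a period $p\geq 3$.

\medskip
Fix $p\geq 2$ and $\theta$ of bounded type, and put $\lambda=e^{2\pi\ii\theta}$. Let $\Sigma=\Sigma_{p,\theta}$ be the set of conformal conjugacy classes of quadruples $x=(f,c_1,c_2,\MO)$, where $f$ is a quadratic rational map with critical points $c_1,c_2$, and $\MO=\{z_j:j\in\Z/p\Z\}$, $f(z_j)=z_{j+1}$, is a cycle of exact period $p$ and multiplier $\lambda$. This is a Riemann surface, possibly disconnected (see \S\ref{subsec:space}). Let $\Delta_j$ be the Siegel disk containing $z_j$ and $\MD=\MD_x=\bigcup_j\overline{\Delta_j}$. Then $\Sigma$ is the disjoint union of
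\[
\Gamma=\{x:c_1,c_2\in\partial\MD\},\qquad \Omega_1=\{x:c_2\notin\partial\MD\},\qquad \Omega_2=\{x:c_1\notin\partial\MD\}.
\]
For $x\in\Gamma$ we label the cycle so that $c_1\in\partial\Delta_0$. Let $h_0:\overline\D\to\overline{\Delta_0}$ be the Riemann map with $h_0(0)=z_0$ and $h_0(1)=c_1$. The \emph{type} $k\in\{0,\dots,p-1\}$ and the \emph{conformal angle} $A(x)\in\R/\Z$ are defined by
\[
c_2=f^{k}\circ h_0\big(e^{2\pi\ii A(x)}\big).
\]
A \emph{quasicircle} in $\Sigma$ is a Jordan curve which is locally the image of a segment under a quasiconformal map.

For $p=2$, $\Sigma$ is identified with $\C^*$ by
\begin{equation}\label{equ:family}
f_\alpha(z)=\alpha\,\frac{1+\lambda z}{z+z^2},\quad \MO=\{0,\infty\},\quad c_1=\frac{-1}{1+\sqrt{1-\lambda}},\quad c_2=\frac{-1}{1-\sqrt{1-\lambda}},
\end{equation}
where $\re\sqrt{1-\lambda}>0$. We denote the Siegel disks of $f_\alpha$ by $\Delta^0_\alpha\ni 0$ and $\Delta^\infty_\alpha\ni\infty$.

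\begin{mainthm}
Let $p\geq 2$ and let $\theta$ be of bounded type. The closed disks $\overline{\Delta_j}$ depend continuously on $x\in\Sigma$, and each of them contains at most one critical point. Moreover:
\begin{enumerate}
\item $\Gamma$ is a finite union of disjoint quasicircles, each having $\Omega_1$ on one side and $\Omega_2$ on the other. The conformal angle $A:\Gamma\to\R/\Z$ is a covering map, and locally it is the restriction of a quasiconformal map from an open subset of $\Sigma$ into $\C/\Z$.
\item If $p\geq 3$, then $\Gamma$ has exactly $N_p$ components, and $A$ has degree $3$ on each of them. Collapsing the Siegel disks to points gives a bijection from the components of $\Gamma$ to the centers of the bitransitive components of period $p$.
\item If $p=2$, then $\Gamma$ is a quasicircle separating $0$ from $\infty$, and $A$ has degree $1$. With the marking \eqref{equ:family}, $c_1\in\partial\Delta_\alpha^0$ exactly when $\alpha$ is on or outside $\Gamma$, and $c_2\in\partial\Delta_\alpha^\infty$ exactly when $\alpha$ is on or inside $\Gamma$.
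\item Every map in $\Gamma$ lies on the boundary of a bitransitive component of period $p$.
\end{enumerate}
\end{mainthm}

The main theorem of \cite{FYZ22} is the case $p=2$, with a Jordan curve in place of a quasicircle and with an unspecified marking. Its authors identified the marking for $\theta\in(\frac16,\frac56)$ and asked whether \eqref{equ:family} is the correct one for every bounded type $\theta$. Part (c) answers this affirmatively. Part (b) shows that their rigidity statement, that the angle determines the map, fails for every $p\geq 3$: exactly three maps on each curve have a given angle.

The theorem does not extend to all Brjuno numbers. For some of them, the Siegel disk of $\lambda z+z^2$ has no critical point on its boundary (Ghys and Herman, see \cite{Dou87}). The same is then true of the $2$-cycle of the renormalizable polynomial $z^2-1+\lambda/4$. We prove nothing here for unbounded type. The a priori bounds of \cite{DLZ26}, which cover that case, concern polynomials. We also leave open the following refinement of (b) and (d).

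\begin{ques}
Does each component of $\Gamma$ lie on the boundary of the particular hyperbolic component that (b) assigns to it?
\end{ques}

The paper is arranged as follows.

In \S\ref{sec:cycle} we set up the parameter space and locate the critical points.

In \S\ref{sec:limit} we prove that $\Gamma$ is compact and determine the marking for $p=2$. The rescaling limits used there are those of Epstein \cite{Eps00} and Kiwi \cite{Kiw15}, and we derive the facts that we need.

In \S\ref{sec:local} we prove (a). Rigidity comes from Sullivan's open-closed argument \cite{Sul92}, so no area estimate is required (see Lim \cite{Lim23} for a general theorem on invariant line fields of such maps). The quasisymmetry estimate is a local form of the boundary correspondence lemma of Fu and Su \cite{FS26}.

In \S\ref{sec:comb} we show, by a computation with Dehn twists, that a center accounts for at most one curve, of degree at most $3$.

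In \S\ref{sec:mass} we show that the total degree of $A$ is at least $3N_p$. We use the Laplacian of the logarithm of the conformal radius, and its analogue for attracting multipliers. For cubic polynomials these measures were studied by Ch\'eritat \cite{Che20}, building on \cite{PT09}. The radial approach to $\lambda$ goes back to Yoccoz \cite{Yoc95}.

In \S\ref{sec:proof} we assemble the proof.

\section{Cycles of Siegel disks}\label{sec:cycle}

\subsection{The parameter space}\label{subsec:space}

Let $\MP$ be the set of classes of quadruples $(f,c_1,c_2,\MO)$ in which $\MO$ has exact period $p$ and its multiplier $\rho$ satisfies $0<|\rho|<2$, $\rho\neq1$. Put $v_i=f(c_i)$. We often use that $c_i$ is the only preimage of $v_i$. Once $z_0\in\MO$ is chosen, there is a unique representative in the \emph{normal form}
\[
f(z)=M(z^2),\quad M\in\mathrm{PSL}_2(\C),\qquad c_1=0,\quad c_2=\infty,\quad z_0=1.
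\]
The equation $f^p(1)=1$ defines a smooth surface, since its derivative along the conjugates $s^{-1}f(sz)$ is $\rho-1$. Different choices of $z_0$ give different $M$. Otherwise a nontrivial scaling would commute with $f$ and fix $v_1,v_2$, so $f$ would be conjugate to $z^{\pm2}$, which has no cycle with $0<|\rho|<2$. Thus $\MP$ is a complex surface, and normal forms give its charts.

By a theorem of Levin \cite{Lev11}, the multiplier of a non-repelling cycle with $\rho\neq0,1$ has nonzero differential as a function of the map. Hence
\[
\Sigma^t=\{x\in\MP:\rho(x)=t\lambda\},\qquad 0<t\leq1,
\]
are Riemann surfaces, and $\Sigma=\Sigma^1$. No component of $\Sigma$ is compact, because the affine variety $\mathrm{PSL}_2(\C)$ contains no compact curve.

For $\rho=t\lambda$ we have $|\rho^m-1|\geq\frac12|\lambda^m-1|$. So Siegel's majorant proof bounds the radius of linearization from below, uniformly over $t\in[\frac12,1]$ and over germs that are holomorphic and uniformly bounded on a fixed disk. We call this the \emph{uniform Siegel theorem}.

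\subsection{The motion of the Siegel disks}

\begin{thm}[Zhang \cite{Zha11}]\label{thm:zhang}
The boundary of a fixed Siegel disk of bounded type rotation number $\theta$ of a rational map of degree $d\geq2$ is a $K(d,\theta)$-quasicircle and contains a critical point.
\end{thm}

We apply this to $f^p$. For $x\in\Sigma$ let $h_0:\overline\D\to\overline{\Delta_0}$ be a Riemann map with $h_0(0)=z_0$, and put $h_j=f^j\circ h_0$ for $0\leq j<p$. Then $f^p\circ h_j(\zeta)=h_j(\lambda\zeta)$, and each $h_j$ extends to a $K$-quasiconformal map of $\EC$, where $K=K(p,\theta)$. Also $\partial\MD$ contains $c_1$ or $c_2$.

The disks $\overline{\Delta_j}$ are pairwise disjoint. Indeed, if two of them met, their boundaries would coincide by minimality of the rotation. The two disks would then fill the sphere, and $f^p$ would have degree one.

\begin{lem}\label{lem:motion}
Work in a normal form.
\begin{enumerate}
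\item With the normalization $h_0'(0)>0$, the maps $h_j$ depend continuously on $x\in\Sigma$ in the uniform topology of $\overline\D$.
\item If $c_i\in\partial\Delta_m$ on an open set $U\subset\Sigma$ and we normalize by $h_m(1)=c_i$, then $x\mapsto h_j(\zeta)$ is holomorphic on $U$ for all $j$ and all $\zeta\in\overline\D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x_n\to x$. By the uniform Siegel theorem and Koebe's theorem, a subsequence of the maps $h_0$ converges in $\D$ to a univalent map. So a further subsequence of their $K$-quasiconformal extensions converges uniformly to a homeomorphism $H$. The map $H|_\D$ linearizes $f^p$, and $H(\partial\D)$ contains a critical point of $f^p$. Hence $H(\D)=\Delta_0$, and $H|_{\overline\D}$ is the normalized Riemann map at $x$.

(b) The points $h_m(\lambda^n)=f^{pn}(c_i)$ are holomorphic in $x$. By (a) and the density of $\{\lambda^n\}$, so is $h_m(\zeta)$ for $|\zeta|=1$. Cauchy's formula, in a M\"obius coordinate where $\overline{\Delta_m}$ is bounded, gives the same for $|\zeta|<1$. Now apply iterates of $f$.
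\end{proof}

It follows that $\Omega_1$ and $\Omega_2$ are open and $\Gamma$ is closed. On $\Gamma$ the type is locally constant and $A$ is continuous, and we always normalize by $h_0(1)=c_1$ there.

By isotopy extension, for $x$ near a given $x_0\in\Gamma$ in $\Gamma$ there are homeomorphisms $\Theta_x$ of $\EC$, continuous in $x$, such that
\begin{equation}\label{equ:Theta}
\Theta_{x_0}=\id \quad\text{and}\quad \Theta_x\circ h_j^{x_0}=h_j^x \ \text{ for all } j.
\end{equation}
(One interpolates in collars, using the exterior Riemann maps, which vary continuously up to the boundary by Rad\'o's theorem.) By composition, such a family exists along any path in $\Gamma$.

\subsection{The location of the critical points}

\begin{lem}\label{lem:one}
No $\partial\Delta_j$ contains both critical points. In particular, the type satisfies $1\leq k\leq p-1$.
\end{lem}

\begin{proof}
Suppose $c_1,c_2\in\partial\Delta_0$. The hyperbolic surface $X=\EC\setminus\MD$ has finite topological type and no cusps, and it is not a disk. So it has a shortest simple closed geodesic $\gamma$. Let $W$ be the component of $\EC\setminus\gamma$ that does not contain $\Delta_1$. It contains some $\Delta_j$, and $\overline W$ contains no critical value. Hence $\Delta_{j-1}$ lies in a Jordan domain $W'$ whose closure is mapped homeomorphically onto $\overline W$. Since $W'$ misses $\Delta_0$, the curve $\partial W'$ is essential in $X$.

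The map $f:f^{-1}(X)\to X$ is a covering and $f^{-1}(X)\subsetneq X$. By the Schwarz lemma, $\partial W'$ is strictly shorter than $\gamma$ in $X$. This is a contradiction.
\end{proof}

\section{Limit dynamics}\label{sec:limit}

\subsection{Compactness of $\Gamma$}

Put $G_T(z)=z+1/z+T$. Since $\infty$ is a parabolic fixed point, one of the critical points $\pm1$ has an infinite orbit in $\C^*$ that tends to $\infty$.

\begin{lem}\label{lem:degenerate}
Let $x_n\in\MP$ have no convergent subsequence. Suppose that $\rho(x_n)\to\lambda$ and that $f_n$ has no attracting or parabolic fixed point. Along a subsequence there are representatives
\[
f_n(z)=\mu_n(z+1/z)+B_n,\qquad c_1=1,\quad c_2=-1,
\]
with the following properties.
\begin{enumerate}
\item $B_n\to\infty$, $\mu_n$ tends to a root of unity $\omega$ of order $q\geq2$, the numbers $T_n=B_n(1+\mu_n+\dots+\mu_n^{q-1})$ tend to some $T\in\C$, and $f_n^q\to G_T$ locally uniformly on $\C^*$.
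\item If the marked cycles are attracting and have both critical points in their immediate basins, then $q$ divides $p$. For a suitable labeling, $z_0,z_q,\dots,z_{p-q}$ converge to a cycle of $G_T$ in $\C^*$ of period $p/q$ and multiplier $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $n$ and pass to subsequences freely.

(a) The multipliers of the three fixed points satisfy $\sum 1/(1-b)=1$, so one of them has $1\leq|b|\leq4$. Put this fixed point at $\infty$, its other preimage at $0$, and $c_1$ at $1$. This gives the stated form with $\mu=1/b\to\omega\neq0$. If $B$ stayed bounded, the maps would converge. The points $z_j$ could not merge, as $\lambda\neq1$, and so $x_n$ would converge in $\MP$. Hence $B\to\infty$.

Let $z_j\to\hat z_j\in\EC$. We have $\rho=\prod_j\mu(1-z_j^{-2})$. Suppose that all $\hat z_j$ are $0$ or $\infty$. As $\rho$ is bounded, they are all $\infty$, and $\omega^p=\lambda$. With $\ell(z)=\mu z+B$ we get $z_j=\ell^p(z_j)+o(1)$. So all $z_j$ are within $o(1)$ of the fixed point of $\ell$. On the unit disk about that point $(f^p)'\to\lambda$ uniformly, so $f^p$ has at most one fixed point there. This contradicts $p\geq 2$. We may therefore assume $\hat z_0\in\C^*$.

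Put $B^{(m)}=B(1+\dots+\mu^{m-1})$. Then
\begin{equation}\label{equ:iterate}
f^m(z)=\mu^m(z+1/z)+B^{(m)}+\sum_{i=1}^{m-1}\frac{\mu^{m-i}}{f^i(z)}.
\end{equation}
If $B^{(1)},\dots,B^{(m-1)}\to\infty$, the last sum tends to $0$ locally uniformly on $\C^*$. Since $f^p(z_0)=z_0$, there is a least $q\in[2,p]$ for which $B^{(q)}$ has a finite limit $T$. Then $\omega^q=1$. If $\omega$ had order $q'<q$, we would have $B^{(q)}\sim(q/q')B^{(q')}\to\infty$. So $\omega$ has order $q$, and \eqref{equ:iterate} gives $f^q\to G_T$.

(b) Suppose that the $G_T$-orbit of some $\hat z_j\in\C^*$ never hits $0$, say for $j=0$. Then $\hat z_{qm}=G_T^m(\hat z_0)$ for all $m\geq0$, and the other $\hat z_j$ are $\infty$. This gives the conclusion.

Otherwise every finite $\hat z_j$ is mapped to $0$ by an iterate of $G_T$, and some $\hat z_j$ equals $0$. The critical point $c\in\{\pm1\}$ with infinite $G_T$-orbit is then different from all $\hat z_j$. We show that $c$ is not in the immediate basin, contrary to the hypothesis.

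Let $d_j$ be the distance from $z_j$ to $\{0,1,-1\}$. Put $s_j=C|(f^j)'(z_0)|$ for $0\leq j<p$, where $C=C_n$ is the largest number such that $s_j\leq d_j$ for all $j$. Extending periodically, we have $s_{j+1}\sim|f'(z_j)|s_j$, because $|\rho|\to1$. Given $j$, let $m\geq j$ be the first index with $\hat z_m\in\{0,\pm1\}$. Then $s_j\asymp s_m\leq d_m\to0$. If $\hat z_j=0$, then moreover $s_j\asymp|z_j|^2s_{j+1}=o(|z_j|)$. So the equality $s_j=d_j$ occurs at an index with $\hat z_j=\pm1$. Now
\[
\frac{f(z_j+s_j\xi)-z_{j+1}}{f'(z_j)\,s_j}=\xi+\frac{s_j\,\xi^2}{(z_j^2-1)(z_j+s_j\xi)} .
\]
These maps converge locally uniformly on $\C$ to polynomials of degree $1$ or $2$, and the degree is $2$ when $s_j=d_j$. Hence, in the coordinate $\xi$ at any $z_j$, the map $f^p$ converges to a polynomial of degree at least $2$. For large $n$ it therefore has a polynomial-like restriction on a domain of diameter $O(s_j)$, whose filled Julia set contains $z_j$. The Fatou component of $z_j$ lies in this filled Julia set, and so does not contain $c$.
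\end{proof}

\begin{prop}\label{prop:compact}
The set $\Gamma$ is compact.
\end{prop}

\begin{proof}
Maps in $\Gamma$ have no attracting or parabolic cycle. If the closed set $\Gamma$ is not compact, Lemma \ref{lem:degenerate}(a) applies to a sequence $x_n\in\Gamma$. Let $c\in\{\pm1\}$ have an infinite $G_T$-orbit tending to $\infty$. Since $c$ is on a Siegel boundary of $f_n$, there are $K$-quasiconformal maps $H_n$ with
\[
H_n(\lambda^{qm})=f_n^{pqm}(c)\longrightarrow G_T^{pm}(c)\qquad(m\geq0).
\]
These limits are distinct, so a subsequence of $H_n$ converges to a homeomorphism $H$. But $H(\lambda^{qm})\to\infty$ as $m\to\infty$, whereas $(\lambda^{qm})_m$ accumulates at every point of $\partial\D$. This is impossible.
\end{proof}

\subsection{The marking for period two}

As $\alpha\to\infty$, the map $f_\alpha^2$ tends to $g(z)=\lambda(z+z^2)/(1+\lambda z)$, which has the same critical points as $f_\alpha$. The marking in the main theorem of \cite{FYZ22} is the one for which $c_2$ is attracted to the parabolic fixed point $\infty$ of $g$ (see \cite[\S3.1]{FYZ22}).

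\begin{lem}\label{lem:marking}
For every $\theta\notin\Z$, the $g$-orbit of $-1/(1-\sqrt{1-\lambda})$ lies in the parabolic basin of $\infty$.
\end{lem}

\begin{proof}
Let $s=\sqrt{1-\lambda}$, so that $\re s>0$. The affine change $1+\lambda z=-sw$ conjugates $g$ to $G_s(w)=w+1/w+s$, and it sends $z=-1/(1-s)$ to $w=1$. If $\re w>0$, then $\re G_s(w)>\re w+\re s$. So the right half-plane lies in the parabolic basin.
\end{proof}

\section{The local structure of $\Gamma$}\label{sec:local}

\subsection{Rigidity}

Let $x,x'\in\Gamma$ have the same type and the same angle. We use primes for the objects attached to $x'$. The maps $h_j'\circ h_j^{-1}$ define a conjugacy $\iota:\MD\to\MD'$ with $\iota(c_i)=c_i'$. Any orientation preserving homeomorphism $\phi$ of $\EC$ extending $\iota$ has two \emph{lifts} $\widetilde\phi$, that is, homeomorphisms with $f'\circ\widetilde\phi=\phi\circ f$. We call $\phi$ \emph{admissible} if one of the lifts also extends $\iota$, and then $\widetilde\phi$ denotes that lift. We write $\simeq$ for isotopy relative to $\MD$. The points $x,x'$ are \emph{equivalent} if there is an admissible $\phi$ with $\widetilde\phi\simeq\phi$.

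\begin{lem}\label{lem:pullback}
\begin{enumerate}
\item Equivalent points are conjugate by a quasiconformal map that respects the markings and is conformal on the Fatou set.
\item Every $x_0\in\Gamma$ has a neighborhood in $\Gamma$ in which any two points with the same angle are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $\Delta_j$ are quasidisks with disjoint closures, so we may take $\phi_0=\phi$ quasiconformal. Lifting the isotopy repeatedly gives maps $\phi_n$ of the same maximal dilatation, with $f'\circ\phi_{n+1}=\phi_n\circ f$ and $\phi_{n+1}=\phi_n$ on $f^{-n}(\MD)$. The postcritical set is $\partial\MD$, so every Fatou component is eventually mapped onto some $\Delta_j$. In particular $\bigcup_n f^{-n}(\MD)$ is dense, and $\phi_n$ converges to the required conjugacy.

(b) Use normal forms and take $\phi=\Theta_{x'}\circ\Theta_x^{-1}$, with $\Theta$ as in \eqref{equ:Theta}. This map is close to the identity, and so is one of its lifts $\widetilde\phi$. That lift sends $z_j$ to $z_j'$ and not to $-z_j'$, so it extends $\iota$. The homeomorphism $\Theta_{x'}^{-1}\circ\widetilde\phi\circ\Theta_x$ is the identity on $\MD_{x_0}$ and is uniformly close to the identity. Hence it is isotopic to the identity relative to $\MD_{x_0}$.
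\end{proof}

\begin{prop}\label{prop:rigid}
Equivalent points of $\Gamma$ are equal. In particular, $A$ is locally injective.
\end{prop}

\begin{proof}
Given $x\in\Gamma$, let $E\subset\Sigma$ be the set of points conjugate to $x$ as in Lemma \ref{lem:pullback}(a). They lie in $\Gamma$ and share the type and the angle of $x$. By Lemma \ref{lem:pullback}, $E$ is closed in $\Gamma$, and hence compact.

Suppose $E\neq\{x\}$. For $x'\in E$ choose $x''\in E\setminus\{x'\}$, and let $\beta$ be the Beltrami coefficient of a conjugacy from $x'$ to $x''$ that is conformal on the Fatou set. Integrating $s\beta$ for $|s|<1/\|\beta\|_\infty$ gives a holomorphic disk in $E$ passing through $x'$ and $x''$. It is nonconstant, so $E$ is a neighborhood of $x'$ in $\Sigma$. Thus $E$ is open and compact, which is impossible because $\Sigma$ has no compact component.
\end{proof}

\subsection{The conformal angle is a covering map}

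\begin{prop}\label{prop:cover}
The map $A:\Gamma\to\R/\Z$ is a finite covering. Each component of $\Gamma$ is a Jordan curve with $\Omega_1$ on one side and $\Omega_2$ on the other.
\end{prop}

\begin{proof}
Let $x_0\in\Gamma$ have type $k$. Choose a small disk $U\ni x_0$ such that $A$ embeds $\Gamma\cap\overline U$ into a proper subarc of $\R/\Z$. On $U$, the point $c_1$ can lie only on $\partial\Delta_0$, and $c_2$ only on $\partial\Delta_k$.

First we show that $x_0\in\overline{\Omega_1}\cap\overline{\Omega_2}$. Suppose that $\Omega_2$ misses a disk $U'\ni x_0$ in $U$. Then $c_1\in\partial\Delta_0$ on $U'$, and Lemma \ref{lem:motion}(b) applies. Put $\zeta_0=e^{2\pi\ii A(x_0)}$. For $r<1$ the holomorphic maps $x\mapsto h_k(r\zeta_0)$ omit $c_2$. Their limit as $r\to1$ takes the value $c_2$ at $x_0$. By Hurwitz's theorem, $h_k(\zeta_0)=c_2$ on $U'$. So $U'\subset\Gamma$ and $A$ is constant there, contradicting Proposition \ref{prop:rigid}. The argument for $\Omega_1$ is symmetric.

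Take $y_1\in\Omega_1$ and $y_2\in\Omega_2$ close to $x_0$. They are separated in $U$ by the closed set $\Gamma\cap U$, and therefore by one of its components $C$ (see \cite[Chapter V]{New51}). The set $C$ is closed in $U$ and is homeomorphic to a point or an interval. A point, a compact arc or a properly embedded ray does not separate a disk. So $C$ is an open arc with both ends tending to $\partial U$.

Thus components of this kind come arbitrarily close to $x_0$. Those meeting a fixed smaller disk have diameters bounded below. Their images under $A$ are then disjoint intervals with lengths bounded below, so there are finitely many of them. Hence one such component $C$ contains $x_0$. As $A(C)$ is an open interval and $A$ is injective on $\Gamma\cap\overline U$, the arc $C$ is a neighborhood of $x_0$ in $\Gamma$. So $A$ is a local homeomorphism, and it is a finite covering by Proposition \ref{prop:compact}. Finally, each side of a component of $\Gamma$ lies in $\Omega_1$ or in $\Omega_2$, and both occur by the first step.
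\end{proof}

\subsection{Quasisymmetry}

Write $[a,b,c,d]=\frac{(a-b)(c-d)}{(a-c)(b-d)}$. There is an increasing homeomorphism $\eta$ of $[0,\infty)$ such that $|[Ha,Hb,Hc,Hd]|\leq\eta(|[a,b,c,d]|)$ for all $K$-quasiconformal maps $H$ of $\EC$. The estimate of $F$ in the next proof follows Fu and Su \cite[\S2]{FS26}.

\begin{prop}\label{prop:qs}
Near each $x_0\in\Gamma$, a lift of $A$ to $\R$ extends to a quasiconformal homeomorphism from a neighborhood of $x_0$ in $\Sigma$ onto an open subset of $\C$.
\end{prop}

\begin{proof}
Choose a small Jordan domain $W\subset\Omega_1$ whose boundary contains an arc of $\Gamma$ around $x_0$. Let $s\mapsto x(s)$ be a Riemann map from the upper half-plane onto $W$, with $x(0)=x_0$ and $x([-1,1])\subset\Gamma$. Let $a:[-1,1]\to\R$ be a lift of $A(x(s))$. We may assume that its image has length less than $1/2$. We claim that $a$ is quasisymmetric on $[-\frac13,\frac13]$.

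Let $H_s$ be a $K$-quasiconformal extension of $h_k$ at $x(s)$, where $h_0(1)=c_1$. Take consecutive intervals $I_1,I_2,I_3\subset[-1,1]$ of equal length $d$, and let $s_*$ lie at height $d$ above the midpoint of $I_2$. Each $I_m$ has harmonic measure at least $1/8$ from $s_*$. Since $c_2\notin H_{s_*}(\overline\D)$, there is a M\"obius map $L$ preserving $\D$ with $H_{s_*}L(\infty)=c_2$. Put $E_m=L^{-1}(e^{2\pi\ii a(I_m)})\subset\partial\D$. Fix $m$ and $\zeta\in E_m$, and define
\[
F(s)=\big[c_2,\ H_sL(\zeta),\ H_sL(0),\ H_sL(\tfrac12)\big].
\]
By Lemma \ref{lem:motion}, $F$ is holomorphic, and continuous up to $[-1,1]$. The point $\xi=(H_sL)^{-1}(c_2)$ satisfies $|\xi|\geq1$, and
\[
\tfrac13|1-\zeta/\xi|\leq|[\xi,\zeta,0,\tfrac12]|\leq|1-\zeta/\xi|.
\]
Hence $|F|\leq\eta(2)$ everywhere, $|F|\leq\eta(\operatorname{diam}E_m)$ on $I_m$, and $|F(s_*)|\geq\eta^{-1}(\frac13)$. By the two-constants theorem, $\operatorname{diam}E_m$ is bounded below in terms of $K$.

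So the endpoints $\zeta_1,\dots,\zeta_4$ of the three consecutive arcs $E_m$ have $|[\zeta_1,\zeta_2,\zeta_3,\zeta_4]|$ bounded below. Let $l_m$ be the length of $a(I_m)$. By M\"obius invariance,
\[
\frac{l_1l_3}{(l_1+l_2)(l_2+l_3)}\geq\frac1{C(K)} .
\]
Thus $l_2\leq C(K)\,l_1$ and $l_2\leq C(K)\,l_3$, which proves the claim.

By the Beurling--Ahlfors theorem, the lift of $A$ extends quasiconformally to the $\Omega_1$ side of $\Gamma$ near $x_0$. Exchanging $c_1$ and $c_2$ gives an extension to the $\Omega_2$ side. The two sides induce opposite orientations on $\Gamma$, so they are mapped to opposite sides of $\R$. Together the extensions form a homeomorphism. Its inverse is quasiconformal off $\R$, and hence quasiconformal.
\end{proof}

\section{Combinatorics of the maps in $\Gamma$}\label{sec:comb}

In this section $p\geq3$.

\subsection{Dehn twists}

Let $x\in\Gamma$ have type $k$. Choose disjoint closed Jordan disks $V_j$ containing $\overline{\Delta_j}$ in their interiors, and extend $h_j$ to a homeomorphism $\{|\zeta|\leq2\}\to V_j$. For $s\in\R$ let $\tau_j^s$ be the identity outside $V_j$, and be given in $V_j$ by
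\[
\zeta\mapsto\zeta\exp\big(2\pi\ii s\min(1,2-|\zeta|)\big).
\]
Then $\tau_j=\tau_j^1$ is a Dehn twist around $\Delta_j$. We let $j$ run from $1$ to $p$, with $\Delta_p=\Delta_0$. For $m\in\Z^p$ put
\[
\tau^m=\prod_j\tau_j^{m_j},\qquad I(m)=\sum_{j=1}^km_j-\sum_{j=k+1}^pm_j\pmod 3.
\]
An admissible map $\phi$ from $x$ to $x'$ has \emph{twist vector} $m$ if $\widetilde\phi\simeq\phi\circ\tau^m$. Twist vectors add under composition.

\begin{lem}\label{lem:twist}
If an admissible map from $x$ to $x'$ has a twist vector $m$ with $I(m)=0$, then $x=x'$.
\end{lem}

\begin{proof}
Put $d_k=d_p=2$, and $d_j=1$ otherwise. Then $\tau_{j+1}^{d_j}$ lifts under $f$ to a map $\simeq\tau_j$. Indeed, if $d_j=2$ it lifts to the twist around the disk $f^{-1}(V_{j+1})$. If $d_j=1$ it lifts to the product of two twists, one of which is trivial relative to $\MD$. So if $n_1$ and $n_{k+1}$ are even, then $\phi\circ\tau^n$ is admissible, with twist vector $(m_j-n_j+n_{j+1}/d_j)_j$.

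Write $n_1=2a$, $n_{k+1}=2b$, $m'=\sum_{j\leq k}m_j$ and $m''=\sum_{j>k}m_j$. The new twist vector can be made zero if
\[
2a-b=m',\qquad 2b-a=m'',
\]
because the remaining $n_j$ are then determined by $n_{j+1}=n_j-m_j$. This system has an integer solution when $m'\equiv m''\pmod3$. Now apply Proposition \ref{prop:rigid}.
\end{proof}

\begin{lem}\label{lem:monodromy}
Let $(x_s)_{s\in\R}$ be the path in $\Gamma$ with $x_0=x$ and $A(x_s)=A(x)+s$. For each $l\in\Z$ there is an admissible map $\phi_l$ from $x$ to $x_l$ having a twist vector $m$ with $I(m)=2l$.
\end{lem}

\begin{proof}
Take $\Theta_s$ along the path as in \eqref{equ:Theta}, and put $\phi_s=\Theta_s\circ\tau_{k+1}^s$. This map sends the critical values of $x$ to those of $x_s$. Let $\widetilde\phi_s$ be the continuous family of lifts with $\widetilde\phi_0=\id$. By continuity it sends $z_j$ to the corresponding periodic point of $x_s$. So it agrees with $\Theta_s\circ\tau_k^s$ on $\MD$. Hence $(\Theta_s\circ\tau_k^s)^{-1}\circ\widetilde\phi_s$ is an isotopy relative to $\MD$ starting at the identity. At $s=l$ this gives $\widetilde\phi_l\simeq\phi_l\circ\tau_k^l\circ\tau_{k+1}^{-l}$.
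\end{proof}

For $p=2$ the two twists are isotopic, so $I$ can always be made zero. This explains why the degree is $1$ in that case.

\subsection{Collapsing the Siegel disks}

Put $y_0=c_1$, $y_k=c_2$, $y_j=z_j$ otherwise, and $Q=\{y_j\}$. Choose a homeomorphism $\chi$ supported in $\bigcup V_j$ with $\chi(f(y_j))=y_{j+1}$ for all $j$. Then $F_x=\chi\circ f$ is a branched covering for which $Q$ is a $p$-cycle containing both critical points. By Alexander's trick, its Thurston class does not depend on the choices. By \eqref{equ:Theta}, this class is locally constant on $\Gamma$.

We use two known results. By Thurston's theorem \cite{DH93}, a postcritically finite branched covering with hyperbolic orbifold and with no stable multicurve of leading eigenvalue $\geq1$ is equivalent to a rational map, unique up to conjugacy. By \cite[Theorem B.4]{McM94}, if a rational map is not a Latt\`es map, then a multicurve in the complement of its postcritical set has leading eigenvalue $<1$, unless it includes a curve lying, up to isotopy, in a Siegel disk or a Herman ring.

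The orbifold of $F_x$ is hyperbolic since $p\geq3$. A multicurve in $\EC\setminus Q$ can be moved off $\bigcup V_j$. It then has the same preimage and the same transition matrix for $f$ as for $F_x$. It lies in $\EC\setminus\MD$, which meets no periodic rotation domain, so its leading eigenvalue is less than $1$. Hence $F_x$ is equivalent, respecting the marking, to a unique bitransitive center $\Phi(x)$ of period $p$. The map $\Phi$ is constant on each component of $\Gamma$.

\begin{prop}\label{prop:upper}
Distinct components of $\Gamma$ have distinct centers, and $A$ has degree at most $3$ on each component.
\end{prop}

\begin{proof}
Suppose that $\Phi(x)=\Phi(x')$ and $A(x)=A(x')$. It is enough to show that $x'\in\{x_0,x_1,x_2\}$, in the notation of Lemma \ref{lem:monodromy}.

The types agree. There are homeomorphisms $\phi$ and $\widetilde\phi$, isotopic relative to $Q$ and sending $y_j$ to $y_j'$, with $F_{x'}\circ\widetilde\phi=\phi\circ F_x$. After an isotopy relative to $Q$ we may assume that $\phi$ extends $\iota$. We may also choose $\chi'=\phi\circ\chi\circ\phi^{-1}$, which changes $\widetilde\phi$ only by an isotopy relative to $Q$. Then $f'\circ\widetilde\phi=\phi\circ f$.

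For $j\neq0,k$ we have $\widetilde\phi(z_j)=z_j'$, so $\widetilde\phi=\iota$ on $\overline{\Delta_j}$. For $j=0$ or $k$, $\widetilde\phi$ maps $\Delta_j$ either to $\Delta_j'$ or to the other preimage of $\Delta_{j+1}'$. In the second case, replace $\phi$ by $\phi\circ\tau_{j+1}$. This composes $\widetilde\phi$ with a half twist which is supported in $f^{-1}(V_{j+1})$, fixes $y_j$, and exchanges the two preimages of $\Delta_{j+1}$. The isotopy classes relative to $Q$ do not change.

Thus we may assume that $\phi$ is admissible. The map $\phi^{-1}\circ\widetilde\phi$ is the identity on $\MD$ and is isotopic to the identity relative to $Q$. So it is $\simeq\tau^m$ for some $m$ (see \cite[Proposition 3.19]{FM12}). Choose $l\in\{0,1,2\}$ with $2l\equiv I(m)\pmod 3$. Lemma \ref{lem:twist}, applied to $\phi\circ\phi_l^{-1}$, gives $x'=x_l$.
\end{proof}

\section{Approximation by attracting cycles}\label{sec:mass}

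\subsection{A measure on $\Sigma^t$}

Let $x\in\Sigma^t$ with $0<t\leq1$, and put $\kappa=t^{1/p}e^{2\pi\ii\theta/p}$. There are invertible germs $\psi_j$, $j\in\Z/p\Z$, with
\[
\psi_j(0)=z_j\quad\text{and}\quad f\circ\psi_j(w)=\psi_{j+1}(\kappa w).
\]
They are unique up to a common linear change of $w$, which we fix by $\psi_0'(0)=1$ in a normal form. Let $R(x)$ be the largest radius such that all $\psi_j$ extend univalently to $\D_R=\{|w|<R\}$, and put $u=-\log R$. Another normalization changes $u$ by a harmonic function on $\Sigma^t$. So the distribution $\nu^t=\frac1{2\pi}\Delta u$ is globally defined on $\Sigma^t$.

For $t<1$, let $Z^t$ be the set of $x\in\Sigma^t$ such that both critical values can be written as $v_i=\psi_{j_i}(\kappa w_i)$ with $|w_i|=R$. For such $x$, both critical points lie in the immediate basin of $\MO$. For $s\in\R/\Z$ let $n_t(s)$ be the number of $x\in Z^t$ with $w_2/w_1=e^{2\pi\ii s}$.

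\begin{lem}\label{lem:attracting}
For $t<1$, $\nu^t$ is a positive measure supported on $Z^t$, of total mass $\int_0^1n_t(s)\,ds$. The number $n_t(s)$ does not depend on $t$.
\end{lem}

\begin{proof}
Suppose that all $\psi_j$ are univalent on $\D_{|\kappa|r}$. By lifting, and because a critical value has only one preimage, we have:
\begin{equation}\label{equ:criterion}
\text{all $\psi_j$ extend univalently to $\D_r$}\iff v_1,v_2\notin\textstyle\bigcup_j\psi_j(\D_{|\kappa|r}).
\end{equation}
So at each $x$ at least one critical value has the form $\psi_{j_i}(\kappa w_i)$ with $|w_i|=R$. On compact subsets of $\D_{R(x)}$, the $\psi_j$ remain univalent for nearby parameters and depend holomorphically on them. Hence these $w_i$ continue holomorphically, and \eqref{equ:criterion} gives $R=\min|w_i|$ near $x$.

Thus $u$ is harmonic off $Z^t$, and near a point of $Z^t$ we have $u=-\log|w_2|+\log^+|w_2/w_1|$. So $\nu^t$ is the pullback by $w_2/w_1$ of the normalized length measure on $\partial\D$. This gives the mass.

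For $\sigma>0$, pull back the Beltrami coefficient of $w\mapsto w|w|^{\sigma-1}$ to the basin of $\MO$ by the Koenigs coordinates. The result is $f$-invariant. Integrating it defines a map $Z^t\to Z^{t^\sigma}$ that preserves $w_2/w_1$. The exponent $1/\sigma$ gives the inverse map.
\end{proof}

\begin{lem}\label{lem:three}
If $p\geq3$ and $t<1$, then $\nu^t(\Sigma^t)\geq3N_p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:attracting}, it suffices to fix $s$ and a center $f_0$, and to find three points of $Z^t$ near $f_0$ with $w_2/w_1=e^{2\pi\ii s}$ when $t$ is small.

Label the cycle of $f_0$ so that $c_1=z_0$ and $c_2=z_k$. Normalize the nearby maps by $c_1=0$, $c_2=\infty$ and $z_m=1$, for a fixed $m\neq0,k$. They form a complex surface $\MN$. Put $a=z_0$ and $b=1/z_k$. In the coordinates $z$ at $c_1$ and $y=1/z$ at $c_2$ we have
\[
f^k(z)=g_1(z^2),\qquad f^{p-k}(y)=g_2(y^2),\qquad \rho=4ab\,g_1'(a^2)\,g_2'(b^2),
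\]
where $g_1,g_2$ are univalent on a fixed neighborhood of $0$. Let $\gamma_i\neq0$ be the value of $g_i'(0)$ at $f_0$. There are finitely many centers, so the holomorphic map $(a,\rho/a)$ has an isolated zero at $f_0$. After shrinking $\MN$, it is a branched covering of a bidisk. Hence $a$ maps $\Sigma^t\cap\MN$ as a branched covering onto an annulus $\{Ct<|a|<1/C\}$.

Consider the part where $|a|^3\asymp t^{1+k/p}$, and let $t\to0$. Put $\varepsilon_1=\gamma_1a^2/b$ and $\varepsilon_2=\gamma_2b^2/a$. Then
\[
|\varepsilon_1|\asymp|\kappa|^k,\qquad|\varepsilon_2|\asymp|\kappa|^{p-k},\qquad \rho\sim4\varepsilon_1\varepsilon_2 .
\]
In the coordinates $\xi=z/a$ and $\xi'=y/b$, the maps $f^k$ and $f^{p-k}$ are
\begin{equation}\label{equ:local}
\xi'=1+\varepsilon_1(\xi^2-1)(1+o(1)),\qquad \xi=1+\varepsilon_2(\xi'^2-1)(1+o(1)),
\end{equation}
locally uniformly on $\C$. So $f^p$ maps each of the disks $|\xi-1|<\frac12$ and $|\xi'-1|<\frac12$ univalently into itself, and the Koenigs coordinates are univalent there.

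Normalize $\psi_0'(0)=1$ in the coordinate $\xi$. Then $\psi_k'(0)\sim2\varepsilon_1\kappa^{-k}\asymp1$ in the coordinate $\xi'$. By Koebe's theorem, $\psi_0$ and $\psi_k$ are univalent on a disk of fixed radius. So are the other $\psi_j$, which are obtained from these two by univalent branches of $f^{-1}$. Setting $\xi=0$ and $\xi'=0$ in \eqref{equ:local}, we find $f^k(c_1)=\psi_k(\kappa^kw_1)$ and $f^{p-k}(c_2)=\psi_0(\kappa^{p-k}w_2)$, where
\[
w_1\sim-\tfrac12,\qquad w_2\sim-\varepsilon_2\kappa^{k-p}.
\]
Pulling back gives $v_1=\psi_1(\kappa w_1)$ and $v_2=\psi_{k+1}(\kappa w_2)$. By \eqref{equ:criterion}, $R=\min(|w_1|,|w_2|)$, so the map is in $Z^t$ exactly when $|w_1|=|w_2|$. Finally,
\[
\frac{w_2}{w_1}=\frac{\kappa^{k+p}}{8\gamma_1^2\gamma_2\,a^3}\,(1+o(1)).
\]
The leading term equals $e^{2\pi\ii s}$ for three values of $a$. By the argument principle, $w_2/w_1=e^{2\pi\ii s}$ has a solution over a small disk around each of them.
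\end{proof}

\subsection{The limit measure}

We regard each $\nu^t$ as a measure on $\MP$. Let $R_0$ be the radius of univalence of $\psi_0$ alone. Since $\psi_j(\kappa^jw)=f^j\circ\psi_0(w)$, we have $tR_0\leq R\leq R_0$.

\begin{lem}\label{lem:limit}
As $t\to1$, $\nu^t$ converges to $\nu^1$ against compactly supported continuous functions. The support of $\nu^1$ is $\Gamma$, and the mass of each component of $\Gamma$ is the degree of $A$ on it.
\end{lem}

\begin{proof}
Use local coordinates $(y,\rho)$ on $\MP$ near a point of $\Sigma$. The radius $R_0$ is bounded below by the uniform Siegel theorem. It is bounded above by Koebe's theorem, since $\psi_0$ omits $c_1$ and $c_2$. By dominated convergence, the first claim follows once we show that $R_0(y,t\lambda)\to R_0(y,\lambda)$ for each $y$. Normality of univalent maps gives $\limsup R_0(y,t\lambda)\leq R_0(y,\lambda)$.

For the reverse inequality, let $\psi$ be the map $\psi_0$ at $(y,\lambda)$, and let $r<R_0(y,\lambda)$. Conjugating the map $f^p$ at $(y,t\lambda)$ by $\psi$ gives, near $\overline{\D_r}$,
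\[
g_t(w)=\lambda w\exp\big((t-1)b(w)+O((t-1)^2)\big),
\]
where $b$ is holomorphic and $b(0)=1$. Choose $N$ with $\re\sum_{m<N}b(\lambda^mw)\geq N/2$ on $\overline{\D_r}$. For $t<1$ close to $1$, the map $g_t^N$ sends $\D_r$ univalently into itself. So the normalized Koenigs coordinate $\chi_t$ of $g_t$ is univalent on $\D_r$. Every limit of $\chi_t$ commutes with $w\mapsto\lambda w$, and hence $\chi_t\to\id$. As $\psi_0=\psi\circ\chi_t^{-1}$, we obtain $\liminf R_0(y,t\lambda)\geq r$.

On $\Omega_i\cup\Gamma$, write $c_i=\psi_j(w_i)$ with $|w_i|=R$. By Lemma \ref{lem:motion}, $w_i$ is continuous, and it is holomorphic in $\Omega_i$. So $u=-\log|w_i|$ is harmonic off $\Gamma$. Along a component $C$ of $\Gamma$, the labeling $c_1\in\partial\Delta_0$ gives a single normal form on an annular neighborhood, and $w_2/w_1=\kappa^ke^{2\pi\ii A}$ on $C$. By Green's formula, $\nu^1(C)$ is the absolute value of the difference of the winding numbers of $w_1$ and $w_2$ along $C$. This is the degree of $A$.

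If $u$ were harmonic near a point of $\Gamma$, then $w_1$ and $w_2$ would be constant multiples of one holomorphic function there. So $A$ would be locally constant, which it is not.
\end{proof}

\subsection{No mass escapes}

\begin{lem}\label{lem:tight}
For each $\epsilon>0$ there is a compact set $L\subset\MP$ such that $\nu^t(\MP\setminus L)<\epsilon$ for all $t<1$ close to $1$.
\end{lem}

\begin{proof}
Consider the triples $(\omega,T_0,\MO_0)$, where $\omega$ is a root of unity of order $q\geq2$ dividing $p$, and $\MO_0\subset\C^*$ is a cycle of $G_{T_0}$ of period $p/q$ and multiplier $\lambda$. The set of possible $T_0$ is constructible. It contains no real $T_0>2$, since both critical points then tend to $\infty$. So there are finitely many triples.

Fix one of them. For $(\delta,T)$ near $(0,T_0)$, let $\mu$ be the solution near $\omega$ of $1+\mu+\dots+\mu^{q-1}=\delta T$, and put
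\[
f(z)=\mu(z+1/z)+1/\delta .
\]
By \eqref{equ:iterate}, $f^q$ extends holomorphically to $\delta=0$ near $\MO_0$, where it equals $G_T$. The cycle $\MO_0$ continues holomorphically, with multiplier $\rho(\delta,T)$. For $\delta\neq0$ this defines a holomorphic map $(\delta,T)\mapsto x(\delta,T)\in\MP$.

The zero of $\rho(0,T)-\lambda$ at $T_0$ is isolated. So in a suitable bidisk, and for $t$ close to $1$, the curve $C^t=\{\rho(\delta,T)=t\lambda\}$ projects properly onto $\{|\delta|<\delta_0\}$, with degree independent of $t$. Compute $u$ with $\psi_0'(0)=1$ in the coordinate $z$, where $z_0$ is close to a point of $\MO_0$. By the uniform Siegel theorem and Koebe's theorem, $u$ is bounded on $C^t\cap\{\delta\neq 0\}$, uniformly in $t$.

The sum of $u$ over the fibers of the projection is therefore a uniformly bounded subharmonic function on $0<|\delta|<\delta_0$. Its circular means are convex in $\log|\delta|$, so its Riesz mass on $0<|\delta|<r$ is $O(1/\log(\delta_0/r))$. The same bound holds for the $\nu^t$-mass of the image in $\MP$ of $C^t\cap\{0<|\delta|<r\}$. Choose $r$ so small that these images, over all triples, have total mass less than $\epsilon$.

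By Lemma \ref{lem:degenerate}, every sequence $x_n\in Z^{t_n}$ with $t_n\to1$ and with no convergent subsequence has terms in these images. Hence, for $t$ close to $1$, the rest of $Z^t$ lies in a fixed compact set.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The first assertions are Lemmas \ref{lem:motion} and \ref{lem:one}. Part (a) follows from Propositions \ref{prop:cover} and \ref{prop:qs}.

For (b), let $C_1,\dots,C_n$ be the components of $\Gamma$. Lemmas \ref{lem:three}, \ref{lem:limit} and \ref{lem:tight}, together with Proposition \ref{prop:upper}, give
\[
3N_p\leq\liminf_{t\to1}\nu^t(\Sigma^t)\leq\nu^1(\Sigma)=\sum_{i=1}^n\deg(A|_{C_i})\leq3n\leq3N_p .
\]
So equality holds throughout. Thus $n=N_p$, every degree is $3$, and the injective map $C_i\mapsto\Phi(C_i)$ is a bijection onto the set of centers.

For (c), it is proved in \cite{FYZ22} that $\Gamma$ is a Jordan curve separating $0$ from $\infty$, that $A$ is a homeomorphism, and that the critical points are located as stated for the marking recalled in \S\ref{sec:limit}. By Lemma \ref{lem:marking}, this marking is \eqref{equ:family}. By (a), $\Gamma$ is a quasicircle.

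For (d), Lemmas \ref{lem:attracting} and \ref{lem:limit} show that each $x\in\Gamma$ is a limit of points of $Z^t$ as $t\to1$. These points lie in the finitely many bitransitive components of period $p$, and $x$ is not hyperbolic. Hence $x$ lies on the boundary of one of them. \qed

\end{document}
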